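\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Non-equilibrium fluctuations for long jumps exclusion]{Non-equilibrium and stationary fluctuations for symmetric exclusion with long jumps and infinitely extended reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the density fluctuations of the boundary driven symmetric exclusion process with long jumps for every tail exponent $\gamma>0$, every intensity of the reservoirs and all reservoir densities. From any initial configurations having a macroscopic profile, the fluctuation field converges to a generalized Ornstein-Uhlenbeck process, in the optimal range of Sobolev spaces. We also prove a central limit theorem for the non-equilibrium stationary state and compute its covariance in all regimes.
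\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article studies the density fluctuations, in and out of equilibrium, of the symmetric exclusion process with long jumps coupled to infinitely extended reservoirs. Particles live on $\Lambda_N=\{1,\dots,N-1\}$, at most one per site, and attempt a jump of size $z$ at rate
\begin{equation}\label{eq:p}
p(z)=c_\gamma|z|^{-1-\gamma}\one_{\{z\ne0\}},\qquad\gamma>0,
\end{equation}
where $c_\gamma$ makes $p$ a probability on $\mathbb Z$. The sites to the left of $\Lambda_N$ are reservoirs at density $\alpha$, and those to the right are reservoirs at density $\beta$. They act with an intensity $\kappa_N$, usually taken to be $\kappa N^{-\theta}$. The bulk is diffusive for $\gamma>2$ and superdiffusive for $\gamma\le2$. Depending on their intensity, the reservoirs produce a singular reaction term or boundary conditions of Dirichlet, Robin or Neumann type.

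The hydrodynamic limit was obtained in \cite{BGJO} for $\gamma>2$, in \cite{BGJO2,BCGS} for $\gamma<2$ and in \cite{GS} for $\gamma=2$; see \cite{BJ} for hydrostatics. Bernardin, Gon\c calves, Jara and Scotta \cite{BGJS} derived the fluctuations when $\gamma>2$, $\alpha=\beta$ and the system starts from its reversible product measure. They left open the case of infinite variance (see also \cite{GS}) and the case of a system out of equilibrium. To our knowledge both problems have remained open. The works \cite{GJ}, without reservoirs, and \cite{CZ}, with a weak asymmetry and reservoirs at density $1/2$, start from product measures of constant density. For nearest-neighbor jumps, non-equilibrium and stationary fluctuations are known \cite{Spohn,LMO,FGN,GJMN}, and stationary fluctuations are also known in Lipschitz domains \cite{DPS}.

We solve both problems, for all $\gamma>0$, all $\alpha,\beta\in[0,1]$ and arbitrary sequences $\kappa_N$. Theorem \ref{thm:dyn} gives the Ornstein-Uhlenbeck limit from any initial configurations with a measurable profile. The test functions need not satisfy any boundary condition. Theorem \ref{thm:stat} gives the fluctuations of the stationary state and their long-range correlations. It also exhibits a regime that power-law intensities miss. If $\gamma=1$ and $\kappa_N\to0$ no faster than $(\log N)^{-2}$, the reservoirs disappear from the limiting dynamics, but they still lower the stationary variance of the total mass.

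The approach of \cite{BGJS} requires test functions preserved by the limiting operator, and replacement lemmas based on reversibility. We use neither. First, the process preserves the strong Rayleigh property \cite{BBL,Wagner}, so its generating polynomial has no zeros in a large region and linear statistics are asymptotically Gaussian. The use of this property for central limit theorems is due to Liggett \cite{Liggett}; see also \cite{GLP}, and \cite{LPRS,MS} for the passage from zero-free regions to cumulant bounds. Second, we write the variance in terms of the one-particle semigroup, as in \cite{DPS}, and we prove convergence of this semigroup by the variational method of Mosco \cite{Mosco}. Third, an energy estimate for the two-point function removes the correlations from the variance, without any pointwise bound on them.

Section \ref{sec:model} contains the model and the results. In Section \ref{sec:char} we identify the limit points and in Section \ref{sec:tight} we prove tightness. The theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:corr} collects the lemmas on correlations. Section \ref{sec:window} treats the special regime at $\gamma=1$ and is not needed for $\kappa_N=\kappa N^{-\theta}$. The appendix deals with the passage from discrete to continuous forms.

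\section{The model and statement of results}\label{sec:model}

\subsection{The model}
Put $n=N-1$, $\sigma^2=\sum_zz^2p(z)$ and $m=\sum_{z\ge1}zp(z)$. Let
\[
S(\rho,\rho')=\rho+\rho'-2\rho\rho',\quad \chi(\rho)=\rho(1-\rho),\quad r_N^-(x)=\sum_{z\ge x}p(z),\quad r_N^+(x)=r_N^-(N-x).
\]
Fix $\alpha,\beta\in[0,1]$ and a positive sequence $\kappa_N$. The generator acts on functions on $\{0,1\}^{\Lambda_N}$ by
\begin{align*}
L_Nf(\eta)={}&\frac12\sum_{x,y\in\Lambda_N}p(x-y)[f(\sigma^{x,y}\eta)-f(\eta)]\\
&+\kappa_N\sum_{x\in\Lambda_N}\big\{r_N^-(x)S(\eta(x),\alpha)+r_N^+(x)S(\eta(x),\beta)\big\}[f(\sigma^x\eta)-f(\eta)].
\end{align*}
Here $\sigma^{x,y}$ exchanges the values at $x$ and $y$, and $\sigma^x$ flips the value at $x$. Some configuration can be reached from all the others, so the process converges to a unique invariant measure $\mu_N^{ss}$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(0,1)$, and $\wto$ for weak convergence. A function $f$ on $\Lambda_N$ is identified with the step function equal to $f(x)$ on $[\frac{x-1}n,\frac xn)$. For continuous $H$ we set $H_N(x)=H(x/N)$. The constants in $\lesssim$ do not depend on $N$.

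\subsection{Hydrodynamic equations}
Let $\Theta_0(N)$ be $N^\gamma$ if $\gamma<2$, $N^2/\log N$ if $\gamma=2$, and $N^2$ if $\gamma>2$. Set
\[
a_N=\kappa_N\Theta_0(N)N^{-\gamma},\qquad b_N=\kappa_N\Theta_0(N)N^{-1}.
\]
Every sequence $\kappa_N$ has a subsequence in one of the following regimes, and we always assume that one of them holds.
\begin{center}
\begin{tabular}{lll}
Regime&Condition&For $\kappa_N=\kappa N^{-\theta}$\\\hline
(R)&$a_N\to\infty$&$\theta<\theta_*$\\
(RD)&$a_N\to a\in(0,\infty)$&$\theta=\theta_*$\\
(Dir)&$\gamma>1$, $a_N\to0$, $b_N\to\infty$&$\theta_*<\theta<\theta^*$\\
(Rob)&$\gamma>1$, $b_N\to b\in(0,\infty)$&$\theta=\theta^*$\\
(Neu)&$\gamma>1$, $b_N\to0$, or $\gamma\le1$, $a_N\to0$&$\theta>\max\{\theta^*,0\}$
\end{tabular}
\end{center}
Here $\theta_*=\min\{0,2-\gamma\}$ and $\theta^*=\min\{1,\gamma-1\}$. For $\gamma=2$ the last column follows the convention of \cite{GS}, where $\kappa$ is replaced by $\kappa\log N$ when $\theta\in\{0,1\}$. We put $a=1$ in (R) and $a=0$ in the last three regimes. The time scale is $\Theta=\Theta_0/a_N$ in (R) and $\Theta=\Theta_0$ otherwise, and $\eta_t$ denotes the process with generator $\Theta L_N$.

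For $h>0$ let $\nabla_hf(u)=h^{-1}(f(u+h)-f(u))\one_{\{u<1-h\}}$, and let $\nabla_0f=f'$. Define a measure $\omega$ on $[0,1]$ by $\omega=0$ in (R), and otherwise by
\[
\omega(dh)=c_\gamma h^{1-\gamma}dh\ \ (\gamma<2),\qquad\omega=c_2\delta_0\ \ (\gamma=2),\qquad\omega=\tfrac{\sigma^2}2\delta_0\ \ (\gamma>2).
\]
The bulk form is
\[
\mc E^0(f)=\int\|\nabla_hf\|^2\,\omega(dh),\qquad\mc W=\{f\in L^2:\mc E^0(f)<\infty\}.
\]
Outside (R), $\mc W$ is the Sobolev space of order $\min\{\gamma/2,1\}$. The form $\mc E^0$ is then that of the regional fractional Laplacian if $\gamma<2$, and that of a multiple of the Laplacian if $\gamma\ge2$.

Let $r^-(u)=c_\gamma\gamma^{-1}u^{-\gamma}$ and $r^+(u)=r^-(1-u)$. In (Rob) set $\nu^-=bm\delta_0$ and $\nu^+=bm\delta_1$. In the other regimes set $\nu^\pm=a\,r^\pm(u)du$. For $f\in\mc W$ let $\mc K^\pm(f)=\int f^2d\nu^\pm$, except that in (Dir) we put $\mc K^-(f)=\infty$ if $f(0)\ne0$ and $\mc K^+(f)=\infty$ if $f(1)\neq0$. Then
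\[
\mc E=\mc E^0+\mc K^-+\mc K^+,\qquad\mc F=\{f\in\mc W:\mc E(f)<\infty\},
\]
is a closed, densely defined form on $L^2$. We denote its generator by $\mc A$ and its semigroup by $P_t=e^{t\mc A}$. The same letter is used for a quadratic form and for its polarization.

The kernel of $\mc E$ consists of the constants in (Neu) and is trivial otherwise. The stationary profile $\bar\rho$ is the constant $(\alpha+\beta)/2$ in (Neu). In the other regimes it is the unique minimizer of
\[
J(\rho)=\mc E^0(\rho)+\mc K^-(\rho-\alpha)+\mc K^+(\rho-\beta).
\]
The solution of the hydrodynamic equation with measurable initial condition $\rho_0:[0,1]\to[0,1]$ is
\[
\rho_t=\bar\rho+P_t(\rho_0-\bar\rho).
\]
Measures $\mu_N$ are \emph{associated with} $\rho_0$ if $\langle\eta,H_N\rangle\to\langle\rho_0,H\rangle$ in $\mu_N$-probability for every continuous $H$. The hydrodynamic and hydrostatic limits are reproved below along the way.

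\subsection{The Ornstein-Uhlenbeck process}
For $H\in\mc F$ and a profile $\rho\in\mc W$ with values in $[0,1]$, let
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma(\rho;H)={}&\int\omega(dh)\int_0^{1-h}S(\rho(u),\rho(u+h))\,(\nabla_hH(u))^2du\\
&+\int S(\rho,\alpha)H^2d\nu^-+\int S(\rho,\beta)H^2d\nu^+.
\end{split}
\end{equation}
Since $0\le S\le1$, we have $0\le\Gamma(\rho;H)\le\mc E(H)$.

\begin{definition}
$\{\mc Z_t(H);\,t\ge0,\ H\in L^2\}$ is the centered Gaussian process with covariance
\begin{equation}\label{eq:cov}
\EE[\mc Z_t(H)\mc Z_s(G)]=\int_0^{s\wedge t}\Gamma(\rho_r;P_{t-r}H,P_{s-r}G)\,dr.
\end{equation}
Given a random linear functional $\mc Y_0$, independent of $\mc Z$ and with $\EE[\mc Y_0(H)^2]\lesssim\|H\|^2$, the \emph{Ornstein-Uhlenbeck process} started from $\mc Y_0$ is
\begin{equation}\label{eq:OU}
\mc Y_t(H)=\mc Y_0(P_tH)+\mc Z_t(H).
\end{equation}
\end{definition}

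This process solves the usual martingale problem. Indeed, we may write $\mc Z_t(H)=W(\one_{\{r<t\}}P_{t-r}H)$, where $W$ is the isonormal process for the form $\int\Gamma(\rho_r;f_r)dr$. For $H$ in the domain of $\mc A$ this gives
\[
\mc Y_t(H)-\mc Y_0(H)-\int_0^t\mc Y_s(\mc AH)\,ds=W(\one_{\{r<t\}}H),
\]
which is a continuous martingale with quadratic variation $\int_0^t\Gamma(\rho_r;H)dr$.

\subsection{Density fluctuation field}
Let $\eta_0$ have law $\mu_N$ and put $\rho^N_t=\EE[\eta_t]$. For $f:\Lambda_N\to\RR$ define
\[
\mc Y^N_t(f)=\frac1{\sqrt n}\sum_xf(x)\big(\eta_t(x)-\rho^N_t(x)\big),\quad
\mc Z^N_t(f)=\frac1{\sqrt n}\sum_xf(x)\big(\eta_t(x)-\EE[\eta_t(x)|\eta_0]\big).
\]
The two fields coincide if $\eta_0$ is deterministic. They act on continuous functions $H$ through $H_N$. Let $e_0=1$ and $e_j(u)=\sqrt2\cos(\pi ju)$, and let $\mc H_{-q}$ be the Hilbert space with norm $\|\mc Y\|_{-q}^2=\sum_{j\ge0}(1+j)^{-2q}\mc Y(e_j)^2$. For $1/2<q\le1$ it is the dual of the Sobolev space of order $q$, with no boundary condition.

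\begin{thm}\label{thm:dyn}
Let $\gamma>0$, $\alpha,\beta\in[0,1]$, $T>0$ and $q>1/2$, and consider any of the five regimes. Let $\mu_N$ be associated with $\rho_0$.
\begin{enumerate}[1.]
\item $\mc Z^N$ converges in law in $D([0,T],\mc H_{-q})$ to a continuous version of $\mc Z$. It is asymptotically independent of $\eta_0$: for every bounded continuous $\Psi$, $\EE[\Psi(\mc Z^N)|\eta_0]\to\EE[\Psi(\mc Z)]$ in probability.
\item Assume also that
\begin{equation}\label{eq:H}
\EE[\mc Y_0^N(f)^2]\lesssim\|f\|^2\quad\text{for all }f:\Lambda_N\to\RR,
\end{equation}
and that $\{\mc Y^N_0(H);\,H\in C^\infty([0,1])\}$ converges to $\mc Y_0$ in the sense of finite-dimensional distributions. Then $\mc Y^N$ converges in law in $D([0,T],\mc H_{-q})$ to a continuous version of \eqref{eq:OU}.
\end{enumerate}
\end{thm}

For the second result, when $\gamma=1$ and (Neu) holds, we assume after extracting a subsequence that
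\[
\pi^{-1}\sqrt{3\kappa_N}\,\log N\longrightarrow\ell\in[0,\infty].
\]
We put $\ell=0$ when $\gamma\ne1$. Thus $\ell=0$ for all power-law intensities. Define
\[
v(\ell)=\frac{\sinh4\ell-4\ell}{128\sinh\ell\,\cosh^3\ell},\qquad v(0)=0,\quad v(\infty)=\frac1{16}.
\]

\begin{thm}\label{thm:stat}
Let $\gamma>0$ and $\alpha,\beta\in[0,1]$. The measures $\mu^{ss}_N$ satisfy all the hypotheses of Theorem \ref{thm:dyn} with $\rho_0=\bar\rho$. The field $\mc Y_0$ is centered Gaussian, and its variance $\mf C(H)=\EE[\mc Y_0(H)^2]$ is the following, for bounded $H$.
\begin{enumerate}[1.]
\item In {\rm(R), (RD), (Dir)} and {\rm(Rob)},
\begin{equation}\label{eq:C}
\mf C(H)=\int_0^\infty\Gamma(\bar\rho;P_tH)\,dt=\langle\chi(\bar\rho),H^2\rangle-2\int_0^\infty\mc B(P_tH)\,dt,
\end{equation}
where $\mc B(g)=\int\omega(dh)\int_0^{1-h}(\nabla_h\bar\rho(u))^2g(u)g(u+h)\,du$.
\item In {\rm(Neu)}, $\ \mf C(H)=\chi(\bar\rho)\|H\|^2-(\alpha-\beta)^2v(\ell)\langle H,1\rangle^2$.
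\end{enumerate}
\end{thm}

In (R) the stationary field is a white noise, since $\omega=0$. In (Dir) with $\gamma\ge2$, the last term of \eqref{eq:C} is $-(\alpha-\beta)^2\langle H,(-\Delta)^{-1}H\rangle$, as for nearest-neighbor jumps \cite{Spohn,LMO}. For $\gamma<2$, formula \eqref{eq:C} gives the fractional counterpart of these correlations.

\begin{rem}
If $\alpha=\beta=\rho$ and $\mu_N$ is the Bernoulli product measure, then $\Gamma=2\chi(\rho)\mc E$ and the limit has covariance $\chi(\rho)\langle P_{|t-s|}H,G\rangle$. For $\gamma>2$ this recovers the main theorem of \cite{BGJS}, up to normalization. In the arXiv version of that paper the initial variance and the bulk noise carry an extra factor $2$, and the Robin condition on test functions has the opposite sign. Our constants are those imposed by the Bernoulli measure and by the hydrodynamic equation. This example also shows that the range $q>1/2$ is optimal, because white noise does not belong to $\mc H_{-1/2}$.
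\end{rem}

\begin{rem}
Condition \eqref{eq:H} holds for all product measures, but it cannot simply be dropped. In (Dir), fill or empty the first $\lfloor\sqrt N\rfloor$ sites according to one fair coin, and leave the other sites empty. Then $\mc Y_0^N\to\pm\frac12\delta_0$. For $t>0$, Proposition \ref{prop:forms} below shows that $\mc Y^N_t(1)-\mc Z^N_t(1)\to0$, because $P_t1$ vanishes at $0$. Since $\mc Z_t(1)\to0$ as $t\to0$, there is no right-continuous limit.
\end{rem}

\section{Characterization of limit points}\label{sec:char}

\subsection{Discrete forms}
Let $k_N^\pm=\Theta\kappa_Nr_N^\pm$ and $k_N=k_N^-+k_N^+$. Set
\[
\mc Lf(x)=\sum_{y\in\Lambda_N}p(x-y)(f(y)-f(x)),\qquad A_N=\Theta\mc L-k_N,\qquad P^N_t=e^{tA_N}.
\]
The semigroup $P_t^N$ is symmetric and sub-Markovian. Its form is $\mc E_N=\mc E_N^0+\mc K_N^-+\mc K_N^+$, where $\mc K_N^\pm(f)=\langle k_N^\pm,f^2\rangle$ and
\[
\mc E_N^0(f)=\frac\Theta{2n}\sum_{x,y}p(x-y)(f(x)-f(y))^2=\int\|\nabla_hf\|^2\omega_N(dh),\quad
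\omega_N=\sum_{z=1}^{n-1}\Theta p(z)\frac{z^2}{n^2}\delta_{z/n}.
\]
We define $J_N$ and $\Gamma_N$ like $J$ and $\Gamma$, with $\omega_N$ and $k_N^\pm du$ in place of $\omega$ and $\nu^\pm$.

Let $\mc C=C^\infty([0,1])$ in (Rob), and in (Neu) when $\gamma>1$. Let $\mc C=C_c^\infty(0,1)$ in all other cases. By Lemma \ref{lem:core}, $\mc C$ is dense in $\mc F$ for the norm $(\mc E+\|\cdot\|^2)^{1/2}$. The following facts are immediate from \eqref{eq:p}, from $\Theta\kappa_NN^{-\gamma}\to a$ and from $\sum_{x\ge1}\sum_{z\ge x}p(z)=m$.
\begin{enumerate}[(F1)]
\item $\omega_N\to\omega$ weakly. For $G\in C^\infty([0,1])$, $\|\nabla_hG_N-\nabla_hG\|_\infty\lesssim1/N$ uniformly in $h\in\operatorname{supp}\omega_N$.
\item $k^\pm_N(x)\lesssim r^\pm(x/N)$, and $k_N^\pm\to ar^\pm$ uniformly away from the singularity of $r^\pm$. When $\mc C=C^\infty([0,1])$, $k_N^\pm du\to\nu^\pm$ weakly.
\end{enumerate}
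Since $\Theta L_N\eta(x)=A_N\eta(x)+\alpha k_N^-(x)+\beta k_N^+(x)$, the stationary density $\bar\rho^N$ is the minimizer of $J_N$, and
\begin{equation}\label{eq:mean}
\EE[\eta_t|\eta_0]=\bar\rho^N+P_t^N(\eta_0-\bar\rho^N).
\end{equation}
The next proposition is proved in the appendix.

\begin{prop}\label{prop:forms}\
\begin{enumerate}[1.]
\item Outside {\rm(R)}, a sequence with $\|f_N\|+\mc E_N^0(f_N)$ bounded has a subsequence converging in $L^2$. If $\gamma>1$, this subsequence converges uniformly to a continuous function.
\item If $f_N\to f$ in $L^2$, $t>0$ and $G\in\mc C$, then $P^N_tf_N\to P_tf$ in $L^2$ and $\mc E_N(P_t^Nf_N-G_N)\to\mc E(P_tf-G)$.
\item $J_N(\bar\rho^N)$ is bounded and $\bar\rho^N\wto\bar\rho$.
\end{enumerate}
\end{prop}

In the rest of this section the initial configurations are deterministic and $\eta_0\wto\rho_0$. By \eqref{eq:mean}, Proposition \ref{prop:forms} and the symmetry of $P^N_t$, we have $\rho_t^N\wto\rho_t$. The spectral theorem also gives
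\begin{equation}\label{eq:energy}
\mc E_N^0(\rho^N_t)\lesssim1+t^{-1},\qquad\int_0^T\mc E^0_N(\rho^N_t)\,dt\lesssim1.
\end{equation}

\subsection{Convergence of the variance}
The process $r\mapsto\mc Z^N_r(P^N_{t-r}f)$ is a martingale. Summing the squares of its jumps against their rates, we get
\begin{equation}\label{eq:var}
\EE[\mc Z_t^N(f)^2]=\int_0^t\EE\,\Gamma_N(\eta_r;P^N_{t-r}f)\,dr\le\int_0^t\mc E_N(P^N_rf)\,dr=\tfrac12\langle f,(1-P^N_{2t})f\rangle.
\end{equation}
In particular $\eta_t\wto\rho_t$ in probability, which is the hydrodynamic limit.

\begin{prop}\label{prop:var}
If $f_N\to f$ in $L^2$, then $\EE[\mc Z^N_t(f_N)^2]\to\int_0^t\Gamma(\rho_r;P_{t-r}f)\,dr$.
\end{prop}

\begin{proof}
Fix $G\in\mc C$ and $r>0$. We first show that
\begin{equation}\label{eq:step1}
\Gamma_N(\rho^N_r;G_N)\to\Gamma(\rho_r;G).
\end{equation}
In (R) the bulk term vanishes in the limit, because $\omega_N\to0$. In the other regimes $\rho_r^N\to\rho_r$ in $L^2$, by \eqref{eq:energy} and Proposition \ref{prop:forms}. So we may replace $\rho_r^N$ and $G_N$ by $\rho_r$ and $G$ in the bulk term. The inner integral in \eqref{eq:Gamma} is then a continuous function of $h\in[0,1]$, and (F1) applies. The reservoir terms are affine in $\rho$. If $\mc C=C_c^\infty(0,1)$ they converge by (F2) and $\rho^N_r\wto\rho_r$. Otherwise $\gamma>1$ and $\rho^N_r\to\rho_r$ uniformly, so they converge by the last part of (F2). This proves \eqref{eq:step1}.

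Next, let $\varphi_r(x,y)=\Cov(\eta_r(x),\eta_r(y))$ for $x\ne y$, and $\Phi_r(z)=n^{-1}\sum_{x\le n-z}|\varphi_r(x,x+z)|$. We have $\EE S(\eta_r(x),\eta_r(y))=S(\rho^N_r(x),\rho^N_r(y))-2\varphi_r(x,y)$, so
\[
|\EE\,\Gamma_N(\eta_r;G_N)-\Gamma_N(\rho_r^N;G_N)|\le2\|G'\|_\infty^2\,\omega_N([0,1])\max_{z\ge1}\Phi_r(z).
\]
The product of the last two factors tends to $0$ in $L^1(0,t)$. In (R) this is because $\omega_N\to0$, and otherwise it follows from Lemma \ref{lem:repl}. Hence every subsequence has a further subsequence along which, for almost every $r$,
\[
\EE\,\Gamma_N(\eta_r;G_N)\to\Gamma(\rho_r;G)\quad\text{for all }G\in\mc C.
\]

The seminorms $(\EE\,\Gamma_N(\eta_r;\cdot))^{1/2}$ and $\Gamma(\rho_r;\cdot)^{1/2}$ are bounded by $\mc E_N^{1/2}$ and $\mc E^{1/2}$. Approximate $P_{t-r}f$ by elements of $\mc C$ and use item 2 of Proposition \ref{prop:forms}. We obtain $\EE\,\Gamma_N(\eta_r;P^N_{t-r}f_N)\to\Gamma(\rho_r;P_{t-r}f)$ for almost every $r<t$. These functions of $r$ are dominated by $\mc E_N(P^N_{t-r}f_N)$, which converges pointwise to $\mc E(P_{t-r}f)$. The integrals of the dominating functions converge as well, by the last equality in \eqref{eq:var}. The generalized dominated convergence theorem ends the proof.
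\end{proof}

\subsection{Convergence of the finite-dimensional distributions}\label{sec:fdd}
Suppose that $f_N\to f$ in $L^2$ with $\|f_N\|_\infty$ bounded. By Lemma \ref{lem:cum}, the cumulants of $\mc Z^N_t(f_N)$ of order at least three tend to $0$. By Proposition \ref{prop:var},
\begin{equation}\label{eq:onetime}
\EE\big[e^{i\mc Z_t^N(f_N)}\big]\to\exp\Big\{-\frac12\int_0^t\Gamma(\rho_r;P_{t-r}f)\,dr\Big\}.
\end{equation}
This holds for every deterministic sequence $\eta_0\wto\rho_0$. The weak topology is metrizable on bounded sets. Therefore, if $\eta_0\wto\rho_0$ in probability, the conditional expectation given $\eta_0$ converges in probability to the same limit.

For $s\le t$ let $\mc Z^N_{s,t}(f)=\sqrt n\,\langle f,\eta_t-\EE[\eta_t|\eta_s]\rangle$. By \eqref{eq:mean},
\begin{equation}\label{eq:split}
\mc Z^N_t(f)=\mc Z^N_s(P^N_{t-s}f)+\mc Z^N_{s,t}(f).
\end{equation}
Given $0=t_0<t_1<\dots<t_k$ and continuous $H^1,\dots,H^k$, we deduce
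\[
\sum_{i=1}^k\mc Z^N_{t_i}(H^i)=\sum_{j=1}^k\mc Z^N_{t_{j-1},t_j}(f_N^j),\qquad f^j_N=\sum_{i\ge j}P^N_{t_i-t_j}H^i_N.
\]
The functions $f_N^j$ are uniformly bounded and converge in $L^2$, and $\eta_{t_{j-1}}\wto\rho_{t_{j-1}}$ in probability. By the Markov property and \eqref{eq:onetime}, the conditional characteristic function of the $j$-th term, given the past up to time $t_{j-1}$, converges in probability to a constant. Conditioning successively, we see that the sum converges to a centered Gaussian variable with variance
\[
\sum_j\int_{t_{j-1}}^{t_j}\Gamma\Big(\rho_r;\sum_{i\ge j}P_{t_i-r}H^i\Big)dr.
\]
By \eqref{eq:cov}, this is the variance of $\sum_i\mc Z_{t_i}(H^i)$.

\section{Tightness}\label{sec:tight}
Fix $1/2<q'<q$ and $0<\vartheta<\min\{1,q'-1/2\}$, and put $2\upsilon=\vartheta/(\gamma+3)$. The embedding $\mc H_{-q'}\subset\mc H_{-q}$ is compact. We write $e_j$ also for $(e_j)_N$.

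\begin{lem}\label{lem:mod}
For $t\le T$ and $j\ge0$, $\ E_j(t):=\langle e_j,(1-P^N_t)e_j\rangle\lesssim(1+j)^{2\vartheta}t^{2\upsilon}$.
\end{lem}

\begin{proof}
Since $E_j\le2$, we may assume $t\le1$. Let $\zeta$ be a smooth cutoff with $0\le\zeta\le1$ and $|\zeta'|\lesssim1/\epsilon$, equal to $0$ within distance $\epsilon$ of $\{0,1\}$ and to $1$ beyond distance $2\epsilon$. Put $g=(\zeta e_j)_N$. Then $\|e_j-g\|^2\lesssim\epsilon$, and $\mc E_N(g)\lesssim(1+j)^2\epsilon^{-\gamma-2}$ by (F1) and (F2). Also $E_j(t)\le2\|e_j-g\|^2+2t\mc E_N(g)$. The choice $4\epsilon=t^{1/(\gamma+3)}$ gives $E_j(t)\lesssim(1+j)^2t^{1/(\gamma+3)}$. Now use $E_j\le2E_j^\vartheta$.
\end{proof}

\subsection{Tightness of the dynamical part}\label{sec:tightZ}
By \eqref{eq:split},
\[
\mc Z_t^N(e_j)-\mc Z_s^N(e_j)=\mc Z^N_s((P^N_{t-s}-1)e_j)+\mc Z^N_{s,t}(e_j).
\]
By \eqref{eq:var}, the two terms have variance at most $E_j(t-s)$, conditionally on $\eta_0$ and on $\eta_s$ respectively. Their test functions are bounded by $2\sqrt2$. We apply the moment bound \eqref{eq:mom} and Lemma \ref{lem:mod}, and sum over $j$ with Minkowski's inequality. For every even $k$,
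\begin{equation}\label{eq:kolm}
\EE\big[\|\mc Z^N_t-\mc Z^N_s\|_{-q'}^k\big]^{1/k}\le C_k\big(|t-s|^\upsilon+N^{-1/6}\big).
\end{equation}
Divide $[0,T]$ into $\lceil N^{2\gamma+7}\rceil$ equal intervals, and let $\tilde{\mc Z}^N$ be the linear interpolation of $\mc Z^N$ on this grid. For distinct grid points, $N^{-1/6}$ is bounded by a constant times a fixed positive power of $|t-s|$. So $\tilde{\mc Z}^N$ satisfies Kolmogorov's criterion in $\mc H_{-q'}$ when $k$ is large. As $\tilde{\mc Z}_0^N=0$, it is tight in $C([0,T],\mc H_{-q})$.

The total jump rate of $\eta_t$ is $O(N^{\gamma+3})$, because $\Theta\lesssim N^2$ and $k_N\lesssim N^\gamma$. With probability $1-O(1/N)$, no interval of the grid contains two jumps. A jump changes $\mc Z^N$ by $O(N^{-1/2})$ in $\mc H_{-q}$. The centering changes it by $O(N^{1/2}N^{\gamma+3}N^{-2\gamma-7})$ over one interval. Hence $\sup_{t\le T}\|\mc Z_t^N-\tilde{\mc Z}_t^N\|_{-q}\to0$ in probability. Thus $\mc Z^N$ is tight and its limit points are continuous.

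\subsection{Tightness of the initial part}\label{sec:tightX}
Assume \eqref{eq:H} and put $\mc X^N_t(H)=\mc Y^N_0(P^N_tH_N)$. Since $x^2e^{-2x}\le1-e^{-x}$ for $x\ge0$, we have $\|A_NP^N_te_j\|^2\le t^{-2}E_j(t)$. Therefore
\[
\EE\|\mc X_0^N\|^2_{-q'}\lesssim1,\qquad\EE\|\partial_t\mc X^N_t\|_{-q'}^2\lesssim t^{2\upsilon-2}.
\]
For $\lambda\in(1,2]$ with $\lambda(1-\upsilon)<1$, the expectation of $\int_0^T\|\partial_t\mc X_t^N\|^\lambda_{-q'}dt$ is bounded. So the H\"older norm of order $1-1/\lambda$ of $\mc X^N$ in $\mc H_{-q'}$ is bounded in probability, and $\mc X^N$ is tight in $C([0,T],\mc H_{-q})$.

\section{Proof of Theorems \ref{thm:dyn} and \ref{thm:stat}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dyn}}
Subsections \ref{sec:fdd} and \ref{sec:tightZ} show that $\mc Z^N$ converges to $\mc Z$ for every deterministic sequence $\eta_0\wto\rho_0$. Item 1 follows by conditioning on $\eta_0$, as explained after \eqref{eq:onetime}.

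For item 2, \eqref{eq:mean} gives $\mc Y^N=\mc X^N+\mc Z^N$. By Fatou's lemma $\EE[\mc Y_0(H)^2]\lesssim\|H\|^2$, so $\mc Y_0$ extends to $L^2$. For smooth $G$, \eqref{eq:H} and Proposition \ref{prop:forms} give
\[
\limsup_N\EE[(\mc X^N_t(H)-\mc Y_0^N(G))^2]\lesssim\|P_tH-G\|^2.
\]
Hence the finite-dimensional distributions of $\mc X^N$ converge to those of $\mc Y_0(P_t\,\cdot)$, and $\mc X^N$ converges by Subsection \ref{sec:tightX}. Since $\mc X^N$ is a function of $\eta_0$, item 1 shows that $(\mc X^N,\mc Z^N)$ converges to a pair of independent continuous processes. Their sum is \eqref{eq:OU}. \qed

\subsection{Proof of Theorem \ref{thm:stat}}
Let $\mu_N=\mu_N^{ss}$ and write $\mc Y^N=\mc Y_0^N$. Lemma \ref{lem:neg} gives \eqref{eq:H}. Together with $\bar\rho^N\wto\bar\rho$, this shows that $\mu_N^{ss}$ is associated with $\bar\rho$. By Lemma \ref{lem:cum}, it suffices to compute the limit of $\Var\mc Y^N(H)$ for smooth $H$. Stationarity gives
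\begin{equation}\label{eq:stat}
\Var\mc Y^N(f)=\Var\mc Y^N(P^N_tf)+\int_0^t\EE\,\Gamma_N(\eta_0;P^N_rf)\,dr.
\end{equation}
For $f=H_N$, the last term is $\EE[\mc Z^N_t(H)^2]$. It tends to $\int_0^t\Gamma(\bar\rho;P_rH)dr$ by Proposition \ref{prop:var} and bounded convergence.

\subsubsection{Regimes {\rm(R), (RD), (Dir)} and {\rm(Rob)}}
The first term on the right of \eqref{eq:stat} has limsup at most $\|P_tH\|^2$. This tends to $0$ as $t\to\infty$, since $\mc E$ has trivial kernel. We obtain the first formula in \eqref{eq:C}, which extends to $H\in L^2$ by continuity.

For the second formula, let $g\in\mc F$ be bounded. Then $\chi(\bar\rho)g$ and $G=(1-2\bar\rho)g^2$ belong to $\mc F$. Use $S(\rho,\rho')=\chi(\rho)+\chi(\rho')+(\rho-\rho')^2=2\chi(\rho)-(\rho-\rho')(1-2\rho)$, and the product rule when $h=0$. Comparing integrands gives
\begin{equation}\label{eq:alg}
\begin{split}
\Gamma(\bar\rho;g)={}&2\mc E(g,\chi(\bar\rho)g)-2\mc B(g)\\
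&-\Big[\mc E^0(\bar\rho,G)+\int(\bar\rho-\alpha)G\,d\nu^-+\int(\bar\rho-\beta)G\,d\nu^+\Big].
\end{split}
\end{equation}
The bracket vanishes because $\bar\rho$ minimizes $J$. Take $g=P_tH$, which is bounded since $P_t$ is sub-Markovian. Then $2\mc E(g,\chi(\bar\rho)g)=-\frac d{dt}\langle\chi(\bar\rho),(P_tH)^2\rangle$, and integration over $t$ gives the second formula.

\subsubsection{Regime {\rm(Neu)}}
Now $P_tH\to\langle H,1\rangle$ in $L^2$ and $\Gamma(\bar\rho;\cdot)=2\chi(\bar\rho)\mc E$. Letting $N\to\infty$ and then $t\to\infty$ in \eqref{eq:stat}, and using \eqref{eq:H}, we get
\[
\Var\mc Y^N(H)=\chi(\bar\rho)\|H-\langle H,1\rangle\|^2+\langle H,1\rangle^2\Var\mc Y^N(1)+o(1).
\]
It remains to prove that
\begin{equation}\label{eq:mass}
\Var\mc Y^N(1)\to\chi(\bar\rho)-(\alpha-\beta)^2v(\ell).
\end{equation}
The case $\ell>0$ is treated in Section \ref{sec:window}, so assume $\ell=0$. Let $\varphi\le0$ be the stationary two-point function. We have $\bar\rho^N\to\bar\rho$ in $L^2$ by Proposition \ref{prop:forms}, and
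\[
\Var\mc Y^N(1)=\langle\chi(\bar\rho^N),1\rangle-\frac1n\sum_{x\neq y}|\varphi(x,y)|.
\]
We must show that the last sum is $o(n)$. Let $\tau=(-A_N)^{-1}1\ge0$. The function $F(x,y)=\tau(x)$ satisfies $-A_N^{(2)}F\ge1$, where $A_N^{(2)}$ is the symmetric operator of \eqref{eq:phi}. Testing the stationary version of \eqref{eq:phi} against $F$ gives
\[
\frac1n\sum_{x\ne y}|\varphi(x,y)|\le2\,\mc E^0_N(\bar\rho^N)\max\tau.
\]
Put $B_N=\langle k_N,1\rangle$. We claim that $\max\tau\lesssim1/B_N$ and $\mc E_N^0(\bar\rho^N)=o(B_N)$, which will finish the proof. Testing the equation of $\bar\rho^N$ against $\bar\rho^N-\bar\rho$ gives
\begin{equation}\label{eq:EL}
\mc E_N^0(\bar\rho^N)\le\langle k_N,|\bar\rho^N-\bar\rho|\rangle.
\end{equation}

If $\gamma<1$, then $k_N/B_N$ is bounded below by a positive constant, and it is bounded in $L^\lambda$ for some $\lambda>1$. The first claim follows from $\max\tau\le1/\min k_N$, and the second from \eqref{eq:EL}.

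If $\gamma\ge1$, Lemma \ref{lem:sob} gives $(\osc f)^2\lesssim\lambda_N\mc E^0_N(f)$, where $\osc f=\max f-\min f$, $\lambda_N=1$ for $\gamma>1$ and $\lambda_N=\log N$ for $\gamma=1$. In both cases $\lambda_NB_N\to0$; for $\gamma=1$ this is the condition $\ell=0$. The mean of $\bar\rho^N$ is $\bar\rho$ (see the end of the appendix), so \eqref{eq:EL} yields $\mc E_N^0(\bar\rho^N)\lesssim\lambda_NB_N^2=o(B_N)$. Moreover $\langle k_N,\tau\rangle=1$ and $\mc E_N(\tau)=\langle\tau,1\rangle$. Hence $\max\tau\le1/B_N+C(\lambda_N\max\tau)^{1/2}$, which gives $\max\tau\lesssim1/B_N$. \qed

\section{Correlation lemmas}\label{sec:corr}
In this section the initial measure is a point mass or $\mu_N^{ss}$. Let $A_N^{(2)}$ be the generator of two labelled particles at distinct sites $(x,y)$, which follow the exchanges of the bulk dynamics and are killed at rate $k_N(x)+k_N(y)$. It is symmetric for the counting measure. Applying $\Theta L_N$ to $\eta(x)\eta(y)$ and subtracting the equation of $\rho_t^N(x)\rho^N_t(y)$, we find
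\begin{equation}\label{eq:phi}
\partial_t\varphi_t(x,y)=A^{(2)}_N\varphi_t(x,y)-\Theta p(x-y)\big(\rho^N_t(x)-\rho_t^N(y)\big)^2.
\end{equation}

\begin{lem}\label{lem:neg}
We have $\varphi_t\le0$. For every $f$,
\begin{equation}\label{eq:neg}
\sum_{x\ne y}|\varphi_t(x,y)f(x)f(y)|\le\frac14\sum_xf(x)^2,\qquad\Var\mc Y_t^N(f)\le\frac12\|f\|^2.
\end{equation}
\end{lem}

\begin{proof}
For a point mass $\varphi_0=0$, so $\varphi_t\le0$ by \eqref{eq:phi}. Letting $t\to\infty$ gives the stationary case. The first inequality in \eqref{eq:neg} says that $\Var(\sum_x|f(x)|\eta_t(x))\ge0$, and it implies the second.
\end{proof}

\begin{lem}\label{lem:repl}
Outside {\rm(R)}, for deterministic $\eta_0$, $\ \int_0^T\max_{z\ge1}\Phi_t(z)\,dt\to0$.
\end{lem}

\begin{proof}
Let $D_t=n^{-1}\sum_{x<y<n}(\varphi_t(x,y+1)-\varphi_t(x,y))^2$. Multiply \eqref{eq:phi} by $\varphi_t/n$ and sum over $x\ne y$. Keep only the nearest-neighbor moves of the second particle in the Dirichlet form, and use $|\varphi_t|\le1/4$:
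\[
\frac d{dt}\frac1{2n}\sum_{x\ne y}\varphi_t(x,y)^2\le-\Theta p(1)D_t+\frac12\mc E_N^0(\rho^N_t).
\]
By \eqref{eq:energy}, which holds uniformly in $\eta_0$, we get $\int_0^TD_t\,dt\lesssim1/\Theta\to0$. By the Cauchy-Schwarz inequality, $|\Phi_t(z+1)-\Phi_t(z)|\le n^{-1}+\sqrt{D_t}$. By \eqref{eq:neg}, $\sum_{z\ge1}\Phi_t(z)\le1$. Comparing $\Phi_t(z)$ with its average over $z,\dots,z+L-1$ gives
\[
\max_z\Phi_t(z)\le L^{-1}+L\big(n^{-1}+\sqrt{D_t}\big).
\]
Integrate in time, let $N\to\infty$, and then let $L\to\infty$.
\end{proof}

\begin{lem}\label{lem:cum}
For $k\ge3$, the $k$-th cumulant of $\mc Y^N_t(f)$ is at most $C_kn^{1-k/2}\|f\|_\infty^k$ in absolute value, where $C_k$ depends only on $k$. Consequently, for even $k$,
\begin{equation}\label{eq:mom}
\EE[\mc Y^N_t(f)^k]^{1/k}\le C_k'\big\{(\Var\mc Y_t^N(f))^{1/2}+N^{-1/6}\|f\|_\infty\big\}.
\end{equation}
\end{lem}

\begin{proof}
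A law on $\{0,1\}^{\Lambda_N}$ is \emph{strongly Rayleigh} if $g(z)=\EE\prod_xz_x^{\eta(x)}$ does not vanish when all the $z_x$ have positive imaginary part. Point masses have this property. By \cite[Proposition 5.1]{BBL}, the symmetric exclusion process on a finite set, with arbitrary symmetric rates, preserves it.

The reservoirs preserve it too \cite{Wagner}; we recall why. They act independently on the sites. During a given time, site $x$ goes from $0$ to $1$ with some probability $p_0$, and from $1$ to $1$ with some probability $p_1>p_0$. This replaces $g$ by
\[
(1-p_0+p_0z_x)\,g\Big(\dots,\frac{1-p_1+p_1z_x}{1-p_0+p_0z_x},\dots\Big).
\]
The M\"obius map here has determinant $p_1-p_0>0$, so it preserves the upper half-plane. By Hurwitz's theorem the property passes to limits. Trotter's formula then shows that the law of $\eta_t$ is strongly Rayleigh when $\eta_0$ is deterministic. Letting $t\to\infty$, so is $\mu_N^{ss}$.

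Suppose that $0<f\le1$, and let $F(\zeta)=\EE\exp\{\zeta\sum_xf(x)\eta_t(x)\}=g((e^{\zeta f(x)})_x)$. This function has no zero with $0<\operatorname{Im}\zeta<\pi$. By conjugation it has none with $-\pi<\operatorname{Im}\zeta<0$, and it is positive on $\RR$. So $\log F$ is analytic in $|\zeta|<\pi$, vanishes at $0$, and has real part at most $\pi n$. By the Borel-Carath\'eodory inequality, the $k$-th cumulant of $\sum_xf(x)\eta_t(x)$ is bounded by $2\pi^{1-k}k!\,n$. By continuity this holds for $0\le f\le1$.

If $|f|\le1$, the cumulant associated with $\xi f^++\xi'f^-$ is a polynomial of degree $k$ in $(\xi,\xi')$, bounded by $2\pi^{1-k}k!\,n$ on $[0,1]^2$. Its value at $(1,-1)$ is therefore at most $C_kn$ in absolute value. This proves the first claim. Formula \eqref{eq:mom} follows by expanding moments in cumulants, since $n^{1-i/2}\le n^{-i/6}$ for $i\ge3$.
\end{proof}

\section{Slowly vanishing reservoirs at $\gamma=1$}\label{sec:window}
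We prove \eqref{eq:mass} when $\gamma=1$, $\kappa_N\to0$ and $\ell\in(0,\infty]$. Here $\Theta=N$. The effect of the reservoirs is spread over many scales near the boundary, so we use logarithmic coordinates. Put
\[
\epsilon=\frac{\sqrt{3\kappa_N}}\pi,\quad\mf c=\frac{c_1\pi^2}3,\quad d(x)=\min\{x,N-x\},\quad\mf m(x)=\frac\epsilon{d(x)},
\]
\[
w_x=\operatorname{sgn}(x-\tfrac N2)\,\epsilon\log\frac N{2d(x)},\qquad I=(-\ell,\ell).
\]
The measures $\sum_x\mf m(x)\delta_{w_x}$ converge vaguely to Lebesgue measure on $I$. Since $0\le r_N^-(x)-c_1/x\le c_1/x^2$, we have
\begin{equation}\label{eq:kill}
\frac{k_N^-(x)}{\epsilon N}\ge\mf c\,\mf m(x)\one_{\{x\le N/2\}},\qquad
\sum_x\Big(\frac{k_N^-(x)}{\epsilon N}-\mf c\,\mf m(x)\one_{\{x\le N/2\}}\Big)\lesssim\epsilon,
\end{equation}
and symmetrically for $k_N^+$. Let $\mc G$ be the algebra of smooth functions $G$ on $\RR$ with $G'\in C_c^\infty(I\setminus\{0\})$, and set $g_N(x)=G(w_x)$. The set $\mc G\cap H^1(I)$ is dense in the Sobolev space $H^1(I)$.

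\begin{lem}\label{lem:loggen}
For $G\in\mc G$, $\ \sum_x|\epsilon^{-1}\mc Lg_N(x)-\mf c\,\mf m(x)G''(w_x)|\to0$.
\end{lem}

\begin{proof}
By linearity and symmetry, assume that $G'$ is supported in $[-L,-L']\subset(-\ell,0)$. For real $y>0$ let $g(y)=G(\epsilon\log(2y/N))$, so that $g=g_N$ on $\Lambda_N$. This function is constant for $y\le y_0=\frac N2e^{-L/\epsilon}$ and for $y\ge y_1=\frac N2e^{-L'/\epsilon}$. Both $1/y_0$ and $y_1/N$ are $o(\epsilon)$.

Extending the sum in $\mc Lg(x)$ to all $y\ge1$ costs $O(y_1/N)$ after summation over $x$. Next, $g$ has bounded variation and $|g^{(k)}(y)|\lesssim(y\vee y_0)^{-k}$. It follows that the function
\[
y\mapsto(y-x)^{-2}\big\{g(y)-g(x)-g'(x)(y-x)\one_{\{|y-x|<x/2\}}\big\}
\]
has supremum and total variation $O((x\vee y_0)^{-2})$ on $(0,\infty)$. The subtracted term is odd in $y-x$. So replacing the sum over $y$ by a principal value integral costs $O(1/y_0)$ after summation over $x$. With $y=xe^{\pm r}$ and $w=\epsilon\log(2x/N)$, this integral equals
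\[
\frac{c_1}x\int_0^\infty\frac{G(w+\epsilon r)+G(w-\epsilon r)-2G(w)}{4\sinh^2(r/2)}\,dr.
\]
The numerator differs from $\epsilon^2r^2G''(w)$ by $O(\epsilon^3r^3)$, and only when $|w|\le L+\epsilon r$. The sum of $1/x$ over such $x$ is $O(\epsilon^{-1}+r)$, so the total error is $O(\epsilon^2)$. Finally, $\int_0^\infty r^2/(4\sinh^2(r/2))\,dr=\pi^2/3$.
\end{proof}

For $F$ continuous on $\RR$, write $f_N\leadsto F$ if $\sum_{|w_x|\le L}\mf m(x)(f_N(x)-F(w_x))^2\to0$ for every $L$. If in addition $f_N$ is uniformly bounded and $F'\in L^2$, Lemma \ref{lem:loggen} gives
\begin{equation}\label{eq:logform}
\epsilon^{-1}\mc E_N^0(f_N,g_N)\to\mf c\int_IF'G'\qquad(G\in\mc G).
\end{equation}

\begin{lem}\label{lem:logcomp}
For all $f$, $\|f\|^2\lesssim\epsilon^{-1}\mc E_N(f)$. If $\|f_N\|+\epsilon^{-1}\mc E_N^0(f_N)$ is bounded, then along a subsequence there is $F$ with $F'\in L^2$ such that
\[
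f_N\leadsto F,\qquad\|f_N-F(0)\|\to0,\qquad\liminf_N\epsilon^{-1}\mc E^0_N(f_N)\ge\mf c\int_I(F')^2.
\]
\end{lem}

\begin{proof}
Choose $j_0$ with $N/8<2^{j_0}\le N/4$. Partition $\Lambda_N$ into the blocks $[2^j,2^{j+1})$ for $j<j_0$, their mirror images, and the central block $\{d(x)\ge2^{j_0}\}$. Attach the average of $f$ over each block to the point $w_{2^j}$, $-w_{2^j}$ or $0$ respectively. These points are spaced at distances of order $\epsilon$. Let $\hat f$ be the linear interpolation of the averages, extended by constants.

For distinct $x,y$ in the same block or in adjacent blocks, $p(x-y)\gtrsim d(x)^{-2}$, and the block sizes are of order $d(x)$. So the variances within blocks and the squared differences of adjacent averages add up to $O(\mc E_N^0(f))$. With the Poincar\'e inequality of Lemma \ref{lem:sob}, this gives
\[
\epsilon\int(\hat f')^2+\epsilon^{-1}\sum_x\mf m(x)(f(x)-\hat f(w_x))^2+\|f-\hat f(0)\|^2\lesssim\mc E^0_N(f).
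\]
By \eqref{eq:kill} and $\ell>0$, it follows that $\hat f(0)^2\lesssim\epsilon^{-1}\mc E_N(f)$, which gives the first claim. The Arzel\`a-Ascoli theorem applied to $\hat f_N$ gives $F$ and the first two limits. For uniformly bounded $f_N$, the lower bound follows from $\mc E_N^0(f_N)\ge2\mc E_N^0(f_N,g_N)-\mc E_N^0(g_N)$ and \eqref{eq:logform}, on taking the supremum over $G$. The general case follows by truncation, which decreases $\mc E^0_N$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mass} for $\ell>0$]
Let $\varrho(w)=\alpha$ for $w<0$ and $\varrho(w)=\beta$ for $w>0$. Let $\psi(w)=\cosh(\ell-|w|)/\cosh\ell$, with $\psi(w)=e^{-|w|}$ if $\ell=\infty$. Integration by parts gives
\begin{equation}\label{eq:psi}
\int_I(\psi'F'+\psi F)=2F(0)\tanh\ell\qquad(F\in H^1(I)).
\end{equation}
Recall that $\tau=(-A_N)^{-1}1$. The functions $\bar\rho^N$ and $\epsilon\tau$ minimize $\epsilon^{-1}J_N(f)$ and $\epsilon^{-1}\mc E_N(f)-2\langle f,1\rangle$ respectively. Consider the corresponding functionals
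\[
\mf c\int_I\big((F')^2+(F-\varrho)^2\big),\qquad\mf c\int_I\big((F')^2+F^2\big)-2F(0).
\]
By \eqref{eq:kill} and \eqref{eq:logform}, the discrete functionals evaluated at $g_N$ converge to these, for every $G\in\mc G$ of finite energy. Such $G$ are dense. Lemma \ref{lem:logcomp} and \eqref{eq:kill} provide compactness and the matching lower bounds. Hence the minima and the minimizers converge. By \eqref{eq:psi} the limiting minimizers are
\[
U=\varrho+(\bar\rho-\varrho)\psi\qquad\text{and}\qquad c\psi,\quad c=(2\mf c\tanh\ell)^{-1}.
\]
Thus $\bar\rho^N\leadsto U$, $\mc E_N^0(\bar\rho^N)\lesssim\epsilon$ and $\|\epsilon\tau-c\|\to0$. The excess of a quadratic functional over its minimum is the energy of the difference from the minimizer. Therefore
\begin{equation}\label{eq:tauapprox}
\epsilon^{-1}\mc E_N(\epsilon\tau-g_N)\to\mf c\,\|c\psi-G\|^2_{H^1(I)}\qquad(G\in\mc G\cap H^1(I)).
\end{equation}

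We claim that, for such $G$ and under $\mu_N^{ss}$,
\begin{equation}\label{eq:logGamma}
\epsilon^{-1}\EE\,\Gamma_N(\eta;g_N)\to\mf c\int_I\big\{2\chi(U)(G')^2+S(U,\varrho)G^2\big\}.
\end{equation}
The reservoir terms converge by \eqref{eq:kill}. In the bulk term, write
\[
\EE S(\eta(x),\eta(y))=\chi(\bar\rho^N(x))+\chi(\bar\rho^N(y))+(\bar\rho^N(x)-\bar\rho^N(y))^2+2|\varphi(x,y)|.
\]
We have $\sum_yp(x-y)(g_N(y)-g_N(x))^2=\mc L(g_N^2)(x)-2g_N(x)\mc Lg_N(x)$. By Lemma \ref{lem:loggen}, the first two terms produce $\mf c\int2\chi(U)(G')^2$.

For the third term, use the identity $(\xi-\xi')^4=4(\xi-\xi')(\xi^3-\xi'^3)-3(\xi^2-\xi'^2)^2$. With \eqref{eq:logform}, it shows that $\sum_{x,y}p(x-y)(g_N(x)-g_N(y))^4=o(\epsilon)$. Since $0\le\bar\rho^N\le1$ and $\mc E_N^0(\bar\rho^N)\lesssim\epsilon$, the third term is negligible by the Cauchy-Schwarz inequality.

For the last term, the inequality $|\log(x/y)|\le|x-y|/\sqrt{xy}$ gives
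\[
|w_x-w_y|\le\epsilon|x-y|/\sqrt{d(x)d(y)}.
\]
For sites in opposite halves, one passes through $N/2$. Hence $p(x-y)(g_N(x)-g_N(y))^2\lesssim\epsilon^2/(d(x)d(y))$. By \eqref{eq:neg} with $f=1/d$, the last term contributes $O(\epsilon)$ to the left side of \eqref{eq:logGamma}. This proves the claim.

Differentiating \eqref{eq:stat} at $t=0$ with $f=\epsilon\tau$ gives
\[
2\Cov(\mc Y^N(\epsilon\tau),\mc Y^N(1))=\epsilon^{-1}\EE\,\Gamma_N(\eta;\epsilon\tau).
\]
The left side is $2c\Var\mc Y^N(1)+o(1)$ by \eqref{eq:neg}. On the right we use \eqref{eq:tauapprox}, \eqref{eq:logGamma} and $\Gamma_N\le\mc E_N$. We obtain
\[
\lim_N\Var\mc Y^N(1)=\frac1{4\tanh\ell}\int_I\big\{2\chi(U)(\psi')^2+S(U,\varrho)\psi^2\big\}.
\]
The computation in \eqref{eq:alg} and the minimality of $U$ show that the integral equals
\[
2\int_I\big\{\psi'(\chi(U)\psi)'+\chi(U)\psi^2\big\}-2\int_I(U')^2\psi^2.
\]
By \eqref{eq:psi} and $U(0)=\bar\rho$, the limit is therefore
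\[
\chi(\bar\rho)-\frac{(\alpha-\beta)^2}{4\tanh\ell}\int_0^\ell(\psi')^2\psi^2=\chi(\bar\rho)-(\alpha-\beta)^2v(\ell).\qedhere
\]
\end{proof}

\appendix
\section{From discrete to continuous forms}

\subsection{Discrete Sobolev inequalities}
The following lemma is a discrete variant of the compactness argument of Bourgain, Brezis and Mironescu \cite{BBM}. For $f:\Lambda_N\to\RR$ let $M(z)^2=n^{-1}\sum_{x\le n-z}(f(x+z)-f(x))^2$, so that $\mc E_N^0(f)=\Theta\sum_{z=1}^{n-1}p(z)M(z)^2$. Put $\gamma_*=\min\{\gamma,3/2\}$.

\begin{lem}\label{lem:sob}
Outside {\rm(R)},
\[
M(z)^2\lesssim(z/n)^{\gamma_*}\mc E_N^0(f),\qquad\|f-\langle f,1\rangle\|^2\lesssim\mc E_N^0(f).
\]
If $\gamma>1$, then $|f(x)-f(y)|^2\lesssim(|x-y|/n)^{\gamma_*-1}\mc E^0_N(f)$. If $\gamma=1$, then $(\osc f)^2\lesssim\mc E_N^0(f)\log N$.
\end{lem}

\begin{proof}
Averaging $M(i)\le M(y)+M(i-y)$ over $1\le y\le i$ gives $M(i)\le\frac2i\sum_{y\le i}M(y)$. For $j\le z$, write $z$ as a sum of at most $2z/j$ integers in $[j/3,j]$. By subadditivity and the Cauchy-Schwarz inequality,
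\begin{equation}\label{eq:sub}
\frac{j^2}{z^2}M(z)^2\lesssim\frac1j\sum_{y\le j}M(y)^2.
\end{equation}
Multiply by $\Theta p(j)$ and sum over $j\le z$. Since $\sum_{j\ge y}p(j)/j\lesssim p(y)$, we get
\[
z^{-2}M(z)^2\,\Theta\sum_{j\le z}j^2p(j)\lesssim\mc E_N^0(f).
\]
For every $\gamma$ we have $\Theta\sum_{j\le z}j^2p(j)\gtrsim n^2(z/n)^{2-\gamma_*}$. When $\gamma=2$ this uses $\log(1+z)/\log N\gtrsim(z/n)^{1/2}$. The first inequality follows. The second follows from $\|f-\langle f,1\rangle\|^2=n^{-1}\sum_zM(z)^2$.

For the last two claims, by reflection and the triangle inequality we may assume $x<y\le2n/3$ and $y-x\le n/12$. Choose $j_0$ with $y-x\le2^{j_0}<2(y-x)$, and let $f_j(x)$ be the average of $f$ over $\{x,\dots,x+2^j-1\}$. Then, for $j<j_0$,
\[
|f_{j+1}(x)-f_j(x)|\le(n2^{-j})^{1/2}M(2^j),\qquad|f_{j_0}(x)-f_{j_0}(y)|\le(n2^{-j_0})^{1/2}M(y-x).
\]
The first bound also holds at $y$. If $\gamma>1$, we sum a geometric series. If $\gamma=1$, \eqref{eq:sub} with equal indices gives $\sum_jn2^{-j}M(2^j)^2\lesssim n\sum_zz^{-2}M(z)^2\lesssim\mc E_N^0(f)$. We conclude by the Cauchy-Schwarz inequality over the $O(\log N)$ values of $j$.
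\end{proof}

\subsection{An approximation lemma}
\begin{lem}\label{lem:core}
$\mc C$ is dense in $\mc F$.
\end{lem}

\begin{proof}
We use three classical facts about the Sobolev space of order $s\in(0,1]$ on $(0,1)$; see \cite[Sections 1.4.2 and 1.5.1]{Grisvard}. The space $C^\infty([0,1])$ is dense in it. If $s\le1/2$, so is $C_c^\infty(0,1)$. If $s>1/2$, the closure of $C_c^\infty(0,1)$ consists of the functions vanishing at $0$ and $1$. These facts settle (Dir), (Rob) and (Neu).

In (R) and (RD), let $f\in\mc F$, let $\zeta$ be the cutoff of Lemma \ref{lem:mod}, and put $\bar\zeta=1-\zeta$. Then
\[
\nabla_h(\bar\zeta f)(u)=\bar\zeta(u+h)\nabla_hf(u)+f(u)\nabla_h\bar\zeta(u),\qquad|\nabla_h\bar\zeta(u)|\lesssim\frac1{h+u(1-u)},
\]
uniformly in $\epsilon$. Moreover $\int(h+u(1-u))^{-2}\omega(dh)\lesssim r^-(u)+r^+(u)$, and $\int f^2(r^-+r^+)<\infty$. By dominated convergence, $\zeta f\to f$ in $\mc F$ as $\epsilon\to0$. It remains to mollify the compactly supported function $\zeta f$.
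\end{proof}

\subsection{Proof of Proposition \ref{prop:forms}}
Item 1 follows from Lemma \ref{lem:sob} and the compactness criteria of Kolmogorov-Riesz and Arzel\`a-Ascoli.

\emph{Lower bounds.} Let $f_N\wto f$ with $\mc E_N^0(f_N)$ bounded. We claim that
\begin{equation}\label{eq:liminf}
\liminf_N\mc E_N^0(f_N)\ge\mc E^0(f),\qquad\liminf_N\mc K^\pm_N(f_N)\ge\mc K^\pm(f).
\end{equation}
Let $G_h(u)$ be smooth in $(h,u)$, with compact support in $\{h\ge0,\ 0<u<1-h\}$. Put $G^*_h(u)=h^{-1}(G_h(u-h)-G_h(u))$ and $G_0^*=-\partial_uG_0$. Then
\[
\mc E_N^0(f_N)\ge\int\big(2\langle f_N,G_h^*\rangle-\|G_h\|^2\big)\,\omega_N(dh).
\]
The map $h\mapsto G_h^*\in L^2$ is continuous, so the integrand converges uniformly in $h$. Pass to the limit with (F1) and take the supremum over $G$. This gives the first bound.

In (R) and (RD), the second bound follows from (F2) and weak lower semicontinuity on compact subintervals of $(0,1)$. In (Neu) it is trivial. In (Rob) and (Dir), $f_N\to f$ uniformly by item 1, so that
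\[
b_N^{-1}\mc K_N^-(f_N)=\frac Nn\sum_xr_N^-(x)f_N(x)^2\to mf(0)^2.
\]
The right end is treated in the same way. This proves \eqref{eq:liminf}.

\emph{Upper bounds.} Fix a smooth profile $\rho^\circ$ equal to $\alpha$ near $0$ and to $\beta$ near $1$. The set $\{J<\infty\}$ is $\rho^\circ+\mc F$. By (F1) and (F2),
\begin{equation}\label{eq:limsup}
\mc E_N(G_N)\to\mc E(G),\qquad J_N((\rho^\circ+G)_N)\to J(\rho^\circ+G)\qquad(G\in\mc C).
\end{equation}

\emph{Item 2.} We follow \cite{Mosco}. Let $f_N\to f$. The function $g^N=(1-A_N)^{-1}f_N$ minimizes $\mc E_N(g)+\|g\|^2-2\langle f_N,g\rangle$. By \eqref{eq:liminf}, \eqref{eq:limsup} and Lemma \ref{lem:core}, the minima converge and $g^N\wto g=(1-\mc A)^{-1}f$. The terms $\mc E_N(g^N)$ and $\|g^N\|^2$ each satisfy a lower bound, and their sum converges to $\mc E(g)+\|g\|^2$. So $\|g^N\|\to\|g\|$, and the convergence is strong.

Consider the continuous functions $F$ on $[0,\infty)$, vanishing at infinity, such that $F(-A_N)f_N\to F(-\mc A)f$ whenever $f_N\to f$. They form a closed algebra containing $(1+\lambda)^{-1}$. By the Stone-Weierstrass theorem, this algebra contains $e^{-t\lambda}$ and $\lambda e^{-t\lambda}$. Hence $P^N_tf_N\to P_tf$ and $A_NP_t^Nf_N\to\mc AP_tf$. We conclude with \eqref{eq:limsup} and the identity
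\[
\mc E_N(P_t^Nf_N-G_N)=-\langle A_NP_t^Nf_N,P^N_tf_N-2G_N\rangle+\mc E_N(G_N).
\]

\emph{Item 3.} By \eqref{eq:limsup} and Lemma \ref{lem:core}, $\limsup_NJ_N(\bar\rho^N)\le\inf J<\infty$. Since $0\le\bar\rho^N\le1$, weak limit points exist, and by \eqref{eq:liminf} they minimize $J$. Outside (Neu), $J$ is strictly convex and the limit is $\bar\rho$. In (Neu) the minimizers are the constants. Reflection symmetry gives $\bar\rho^N(x)+\bar\rho^N(N-x)=\alpha+\beta$. So $\bar\rho^N$ has mean $(\alpha+\beta)/2$, and the limit is again $\bar\rho$. \qed

\end{document}
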